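\documentclass[twocolumn,showpacs,amsmath,amssymb,showkeys]{revtex4}
\newcommand{\vc}{v_{\rm c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Full Hausdorff Dimension of Chaotic Scattering in Solitary Wave Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the fractal formed by the $n$-bounce resonances in two collective-coordinate models of solitary wave collisions. We derive the separatrix map of Goodman and Haberman with error bounds, and use it to prove statements about the ODEs themselves. For a dense $G_\delta$ set of weak couplings, the input speeds at which an unexcited wave is trapped forever, and on which exact resonances accumulate, form a set of Hausdorff dimension exactly one. For every weak coupling $c$ the dimension is at least $1-O(1/|\log c|)$, and the captured solutions have full dimension in phase space.
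\end{abstract}

\pacs{05.45.Yv, 05.45.Df}
\keywords{solitary wave collisions, chaotic scattering, Hausdorff dimension}
\maketitle

A solitary wave that meets another wave, or a defect in its medium, can hand part of its kinetic energy to a localized oscillation. A fast wave leaves anyway. A slow one is pulled back and collides repeatedly, until the oscillation happens to repay enough of the energy.

The graph of exit speed against input speed then consists of windows, labeled by the number $n$ of bounces, with narrower windows accumulating on their edges. This pattern is familiar from $\phi^4$ kink-antikink collisions~\cite{CSW,AOM} and from sine-Gordon kinks at a defect~\cite{FKV}. It has long been called a fractal. Here we ask what its dimension is.

Goodman and Haberman~\cite{GH} explained the pattern by reducing collective-coordinate ordinary differential equations (ODEs) to a separatrix map. Their formal calculation gives the critical velocity and the 2- and 3-bounce resonant speeds. Goodman~\cite{G} recast the map in the complex plane and found horseshoes in it. Gomide, Guardia and Seara~\cite{GGS} treated a single passage rigorously and proved the critical velocity formula for the defect model. For the dimension we know only of box-counting estimates from simulations, which give values below one~\cite{Cam}. On the other hand, Lau, Finn and Ott~\cite{LFO} gave evidence that the singularities of a nonhyperbolic scattering function have dimension one.

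The closest rigorous results are those of Gorodetski~\cite{Gor} on the standard map and of Gorodetski and Kaloshin~\cite{GK} on three-body problems. They use homoclinic tangencies to obtain sets of full dimension in phase space for generic parameters. We use their method, but by itself it says nothing about input speeds. An unexcited wave supplies just one orbit on each energy level. The energies known to carry hyperbolic sets of large dimension form tiny intervals, all of which might lie inside escape windows. Our main new step is to show that, for a dense set of couplings, this one orbit is trapped at the very energy where a tangency occurs.

The models are those of~\cite{GH},
\begin{equation}\label{ode}
m\ddot X+U'(X)+F'(X)A=0,\quad \ddot A+\omega^2A+cF(X)=0,
\end{equation}
where $X$ is the position or separation and $A$ is the amplitude of the oscillation. For kink-antikink collisions
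\begin{equation}\label{kak}
U=e^{-2X}-e^{-X},\qquad F=e^{-X},
\end{equation}
and for a kink at a defect
\begin{equation}\label{def}
U=-2\sech^2X,\qquad F=-2\tanh X\sech X.
\end{equation}
We fix $m,\omega>0$ and take $c>0$ small. The conserved energy is
\[
H=E+FA+\frac{\dot A^2+\omega^2A^2}{2c},\qquad E=\frac m2\dot X^2+U.
\]
A \emph{collision} is a minimum of $X$ in model~\eqref{kak} and a zero of $X$ in model~\eqref{def}. The Melnikov values of the critical velocity are $\vc=\pi\sqrt{2c}\,e^{-\omega\sqrt{2m}}$ and $\vc=\pi\sqrt c\,e^{-\omega\sqrt m/2}$, respectively.

For each $v>0$ there is one solution, up to symmetries, that arrives from infinity with speed $v$ and with $A\to0$ as $t\to-\infty$. (Uniqueness holds because the coupling decays exponentially.) We call it the \emph{unexcited wave}. The speed $v$ is an \emph{exact $n$-bounce resonance} if this wave leaves after $n$ collisions with $A\to0$, and hence with speed $v$.

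Let $\Sigma_c$ be the set of speeds at which the unexcited wave collides infinitely often and which are limits of exact resonances. Each resonance lies inside an escape window, so every point of $\Sigma_c$ is a singularity of the scattering diagram.

\medskip\noindent\textbf{Theorem.} \emph{Fix $0<a_1<a_2<1$, and let $d(c)$ be the Hausdorff dimension of $\Sigma_c\cap(a_1\vc,a_2\vc)$. For each model there are $c_0,C>0$ such that:}

(i) \emph{$d(c)=1$ for all $c$ in a dense $G_\delta$ subset of $(0,c_0)$.}

(ii) \emph{$d(c)\ge1-C/|\log c|$ for every $c\in(0,c_0)$.}

(iii) \emph{For every $c\in(0,c_0)$, the solutions that arrive from infinity, excited or not, and then collide forever fill a set of Hausdorff dimension $4$ in phase space.}
\medskip

The separatrix map, with its errors, is given in~\eqref{map}. Solving it along prescribed itineraries leads to the nested velocity intervals~\eqref{cyl}, which prove (ii). Lemma~3 produces simultaneous trapping and tangency, and (i) and (iii) are proved last.

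We begin with the uncoupled motion. Let $X_0(\tau,E)$ be the orbit of energy $E$ with a collision at $\tau=0$, and put $\Omega^2=-2E/m$. In the two models,
\begin{equation}\label{orbit}
\begin{split}
e^{X_0}&=\frac{2}{1+\sqrt{1+4E}}+\frac{2\sqrt{1+4E}}{m\Omega^2}\sin^2\frac{\Omega\tau}{2},\\
\sinh X_0&=\sqrt{\frac{2(2+E)}{m}}\;\frac{\sin\Omega\tau}{\Omega}.
\end{split}
\end{equation}
Both expressions are analytic at $E=0$. For $E<0$, collisions are separated by $T=2\pi/\Omega$ and $T=\pi/\Omega$, respectively. In model~\eqref{def} we identify states related by the symmetry $(X,A)\to(-X,-A)$. Put $\sigma=1$ in model~\eqref{kak} and $\sigma=-1$ in model~\eqref{def}. Then $G=F(X_0)$ is multiplied by $\sigma$ under $\tau\to-\tau$ and under $\tau\to\tau-T$. Let $G_0(\tau)$ be its value at $E=0$.

Write $A=cb$. At a collision define
\[
u_\pm=\dot b+i\omega b-\int_0^{\pm\infty}e^{-i\omega s}G_0(s)\,ds,\qquad K=u_+-u_-.
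\]
The constant $K$ is the Melnikov integral, and $\vc=|K|\sqrt{c/m}$. As in~\cite{G}, we describe a collision by one complex number $z=(u_++u_-)/2K$, and we set
\[
z-\tfrac12=re^{i\varphi},\qquad z+\tfrac12=Re^{i\psi}.
\]
Thus $r$ and $R$ measure the oscillation before and after the collision. The return map from one collision to the next preserves area in $z$, because $z$ is affine in $(b,\dot b)$. Time reversal acts by $z\to-\bar z$, which exchanges $r$ and $R$. (In model~\eqref{def} the reversal also changes the signs of $X$ and $A$.)

Our parameters are $\lambda=(h,\log\alpha)$. Here $H=hm\vc^2/2$, so that $h=v^2/\vc^2$ for the unexcited wave, and $\alpha=2\pi\omega/\vc$ or $\pi\omega/\vc$ in the two models. Put $\ep=1/\alpha$, a constant multiple of $\sqrt c$, and $\ell=\ep\log(1/\ep)$.

To control derivatives we allow all real variables to be complex. Then $z$ and its conjugate $z^*$ are independent, $R^2=(z+\frac12)(z^*+\frac12)$, and $\ep$ in an error term means $|\ep|$.

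\medskip\noindent\textbf{Lemma 1.} \emph{Let $h$ be near a point of $(0,1)$, and let $\alpha$ be large with small argument.}

(a) \emph{Suppose that $z,z^*$ are bounded, that $R^2-h$ lies in a small neighborhood of a compact subset of $(0,\infty)$, and that $\Theta=\alpha(R^2-h)^{-1/2}$ has bounded imaginary part. Then there is a next collision. It depends holomorphically on the data and satisfies}
\begin{equation}\label{map}
r'=R+O(\ep\ell),\quad \varphi'=\psi+\Theta+\varphi_0+O(\ell),
\end{equation}
\emph{where $e^{i\varphi_0}=\sigma$.}

(b) \emph{Every $z$ in a fixed neighborhood of $\frac12$ is the first collision of a solution arriving from infinity. For the unexcited wave, $z_{\rm in}(\lambda)=\frac12+O(\ep\ell)$, holomorphically in $\lambda$.}
\medskip

\emph{Proof.} Write $E=-cq$, and regard $G$ and $T$ as functions of $q$. Since $(\tau,E)$ are canonical coordinates, \eqref{ode} becomes
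\begin{equation}\label{exact}
\dot\tau=1-bG_q,\quad \dot q=bG_\tau,\quad \dot u=i\omega u+\frac i\omega G_\tau,
\end{equation}
where $u=\dot b+i\omega b+iG/\omega$. The variable $u^*$ obeys the conjugate equation. Conservation of energy reads
\begin{equation}\label{energy}
2q=uu^*-G^2/\omega^2-h|K|^2.
\end{equation}

Put $\br\tau=1+|\tau|$. Let $q$ be bounded, and let $\tau=O(1/\ep)$ lie in a thin sector $|{\rm Im}\,\tau|\le\delta_0\br\tau$ with $|\tau|\le\frac34|T(q)|$. There the sines in~\eqref{orbit}, divided by their arguments, stay away from zero. Expansion in $E$ gives $G-G_0=O(\ep^2\br\tau)$, while $G_0=O(\br\tau^{-1})$. By Cauchy's inequality, on a slightly smaller region,
\begin{equation}\label{symbol}
\begin{split}
\partial_\tau^jG_0&=O(\br\tau^{-1-j}),\\
\partial_\tau^j\partial_q^l(G-G_0)&=O(\ep^2\br\tau^{1-j}).
\end{split}
\end{equation}

Set $q_0=|K|^2(R^2-h)/2$ and $T_0=T(q_0)$, so that $\omega T_0=\Theta$. Follow the solution from a collision at $t=0$ for real $t\le0.6|T_0|$. Assume for the moment that $|\tau-t|/\br t$ is small and that $(\tau,q)$ stays in the region of~\eqref{symbol}. Then $G_\tau=O(\br t^{-2})$ is integrable. So $u,u^*,b,\dot b$ and $q$ have bounds which, for small $\ep$, do not depend on the bound assumed for $q$.

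Since $b=-(\ddot b+G)/\omega^2$, an integration by parts gives
\[
\omega^2(\tau-t)=\bigl[\dot b\,G_q\bigr]_0^t+\int_0^t\Bigl(GG_q-\dot b\,\frac{dG_q}{ds}\Bigr)ds.
\]
The integrand is $O(\ep^2)$ by~\eqref{symbol}, so $\tau-t=O(\ep^2\br t)$. Next,
\[
e^{-i\omega t}u(t)=u(0)+\frac i\omega\int_0^te^{-i\omega s}G_\tau\,ds.
\]
Replacing $G_0'(\tau(s))$ by $G_0'(s)$ costs $O(\ep^2)$. The remaining part $(G-G_0)_\tau$ is $O(\ep^2)$ and has time derivative $O(\ep^2/\br s)$, so after integration by parts it contributes $O(\ep\ell)$. Extending the integral of $e^{-i\omega s}G_0'$ to infinity costs $O(\br t^{-2})$, and the right side then equals $u_++O(\ep^2)$. Hence, for $t$ of order $1/\ep$,
\begin{equation}\label{half}
\begin{gathered}
u=Ke^{i\omega t}\bigl(z+\tfrac12+O(\ep\ell)\bigr),\\
\tau=t+O(\ep),\qquad q=q_0+O(\ep\ell),
\end{gathered}
\end{equation}
with the conjugate formula for $u^*$.

These bounds improve the temporary assumptions. In particular $|\tau|\le\frac23|T(q)|$ is automatic while $\ep t$ is small, and follows from $q=q_0+o(1)$ afterwards. So~\eqref{half} holds up to $0.6|T_0|$. It persists when $t$ is given a bounded imaginary part, since $G_\tau=O(\ep^2)$ and $G_q=O(\ep)$ there.

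Fix a real $t_1=T_0/2+O(1)$. At that time the state $(\tau,q,u)$ is the same as $(\tau-T(q),q,\sigma u)$. We seek a collision $z'$ whose solution, run backward for a time $t_2$, has these values of $\tau,u,u^*$. By~\eqref{energy} it then has the same $q$ as well. By~\eqref{half} and its time reverse, the conditions are
\begin{align*}
t_1+t_2&=T_0+O(\ell),\\
z'-\tfrac12&=\sigma e^{i\omega(t_1+t_2)}(z+\tfrac12)+O(\ep\ell),
\end{align*}
together with the conjugate of the second. The errors are holomorphic in $(t_2,z',z'^*)$ on a polydisc of fixed radius about the solution of the error-free system. The contraction principle gives a unique solution there, which proves (a).

For (b), take $z$ near $-\frac12$, so that $q_0$ is near a negative number. The estimates up to $t=0.6|T_0|$ are unchanged. Beyond that time, \eqref{orbit} gives $G=O(\ep e^{-\delta_1\ep|\tau|})$ for some $\delta_1>0$. Derivatives in $q$ obey the same bound, and each derivative in $\tau$ gains a factor $\ep$. Thus $\tau-t$ stays bounded, $q$ changes by $O(\ep)$, and the wave escapes. An integration by parts shows that $e^{-i\omega t}u$ changes by $O(\ep^2)$ and converges to a holomorphic limit $K(z+\frac12)+O(\ep\ell)$. This limit and its conjugate vanish at exactly one point, $z=-\frac12+O(\ep\ell)$. Time reversal gives (b). \hfill$\square$
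\medskip

We now solve the map along a prescribed itinerary, using the boundary-value form of Shilnikov and of Palis and Yoccoz~\cite{PY}. Fix $h_0\in(a_1^2,a_2^2)$ and a large $\alpha_0$. Let $\lambda$ range over a small complex neighborhood of $\lambda_0=(h_0,\log\alpha_0)$, of size independent of $\alpha_0$.

Choose $\kappa>0$ with $2\kappa<\min\{\sqrt{h_0},(1-\sqrt{h_0})/2\}$. Then $1,\rho,x$ are the sides of a nondegenerate triangle whenever $\sqrt{h_0}\le\rho\le(3+\sqrt{h_0})/2$ and $|x-1|\le2\kappa$. Let $\Phi(\rho,x)$ and $\Psi(\rho,x)$ be the angles $\varphi$ and $\psi$ of the point of the upper half plane with $r=\rho$ and $R=x$. They extend holomorphically to the disc $|x-1|\le2\kappa$. Put $J=[1-\kappa,1+\kappa]$.

Let $R_*\in(\sqrt{h_0},(1+\sqrt{h_0})/2)$ be a constant to be chosen later. For $n\in\mathbb Z-\varphi_0/2\pi$ define
\[
\rho_n(\lambda)=\sqrt{h+(\alpha/2\pi n)^2}.
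\]
We call $n>0$ a \emph{letter} if $\rho_n(\lambda_0)$ is within $O(\ep)$ of $[R_*,1+R_*]$, and a \emph{good letter} if $|\rho_n(\lambda_0)-1|\le\kappa/2$. The radii of consecutive good letters differ by an amount of order $\ep$.

Prescribe the angle $\psi$ at one collision, the radius $R'=x$ at the next, and a letter $n$. Write $\Theta=2\pi n+\theta$. Then $R=\rho_n+O(\ep)$, and~\eqref{map} becomes $\theta=\Phi(\rho_n,x)-\psi+O(\ell)$. By Rouch\'e's theorem this has a unique bounded solution $\theta$. Therefore $R=f_n(\psi,x)$ and $\psi'=g_n(\psi,x)$, where
\begin{equation}\label{cross}
\begin{split}
f_n&=\rho_n-\ep\frac{(\rho_n^2-h)^{3/2}}{\rho_n}\bigl(\Phi(\rho_n,x)-\psi\bigr)+O(\ep\ell),\\
g_n&=\Psi(\rho_n,x)+O(\ep).
\end{split}
\end{equation}
These functions are holomorphic in $\lambda$, in $|x-1|<2\kappa$, and in a fixed large disc of $\psi$ that contains all values of $g_n$ well inside it. Differentiating $x^2=\rho^2+1+2\rho\cos\Phi$, we obtain $\partial_xf_n=\ep\gamma(\rho_n,x)(1+o(1))$, where
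\begin{equation}\label{gamma}
\gamma(\rho,x)=\frac{x(\rho^2-h)^{3/2}}{\rho^2\sin\Phi(\rho,x)}.
\end{equation}
This is positive for real arguments.

A \emph{word} $w=n_1\cdots n_k$ is a string of letters, all good except possibly the first. It describes $k+1$ successive collisions with
\[
R_j=f_{n_j}(\psi_j,R_{j+1}),\qquad \psi_{j+1}=g_{n_j}(\psi_j,R_{j+1}).
\]
From here on, all constants and $o(1)$ terms are uniform in the word.

\medskip\noindent\textbf{Lemma 2.} \emph{Given $\psi_1=\psi$ and $R_{k+1}=x$, these equations have a unique solution. The function $R_1=S_w(\psi,x)$ is holomorphic on the domain of~\eqref{cross} and equals $\rho_{n_1}+O(\ep)$. For a good letter $n$,}
\begin{equation}\label{append}
\begin{gathered}
S_{wn}(\psi,x)=S_w(\psi,Y),\qquad Y=\rho_n+O(\ep),\\
\partial_xY=\ep\gamma(\rho_n,x)(1+o(1)).
\end{gathered}
\end{equation}
\emph{On a slightly smaller domain,}
\begin{equation}\label{dist}
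\begin{gathered}
(\ep/C)^k\le|\partial_xS_w|\le(C\ep)^k,\\
|\partial_x\log\partial_xS_w|\le C_0,\quad |\nabla_{\psi,\lambda}\log\partial_xS_w|\le Ck.
\end{gathered}
\end{equation}
\emph{For small $\ep$, the constant $C_0$ and the constant in $Y-\rho_n=O(\ep)$ can be taken independent of $R_*$.}
\medskip

\emph{Proof.} Write $\psi_{k+1}=\Psi_w(\psi,x)$. For one letter, $(S_w,\Psi_w)=(f_n,g_n)$. When $n$ is appended, the old final radius $Y$ must solve
\[
Y=f_n(\Psi_w(\psi,Y),x).
\]
The function $\Psi_w$ is bounded and $f_n-\rho_n=O(\ep)$. By Cauchy's inequality the right side is a contraction in $Y$ with constant $O(\ep)$. This gives existence, uniqueness and~\eqref{append} on the whole original domain.

Now $\partial_xS_{wn}=\partial_xS_w(\psi,Y)\,\partial_xY$, which gives the first line of~\eqref{dist}. Take logarithms and differentiate. A bound $L$ on the $x$-derivative is replaced by $O(\ep)L+\sup|\partial_x\log\gamma|+o(1)$, so it stays bounded. The factor $(\rho^2-h)^{3/2}$ drops out of $\partial_x\log\gamma$, so the bound does not depend on $R_*$. The bound on the other derivatives increases by $O(1)$ at each step. \hfill$\square$
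\medskip

By~\eqref{append} and~\eqref{dist}, an infinite word $w$ defines a holomorphic limit $S_w(\psi)$, with convergence at the rate $(C\ep)^k$. We call the curve $R=S_w(\psi)$ a \emph{leaf}. Its real points collide forever, and the return map sends it into the leaf of the shifted word.

Fix a good letter $\bar n$. By~\eqref{cross} there is exactly one fixed point $P$ with this letter. The leaf $\bar n^\infty$ is mapped into itself with derivative $O(\ep)$. So $P$ is a saddle, by preservation of area, and every leaf whose word ends in $\bar n^\infty$ lies in its stable manifold $W^s(P)$.

The mirror image $-\bar P$ is also a fixed point. By~\eqref{map} it lies within $O(\ep\ell)$ of $P$, so it has the same letter and equals $P$. The mirror images of the leaves just described therefore lie in $W^u(P)$.

Two conditions on the parameters will concern us. The first says that the unexcited wave lies on a leaf. For words whose first letter has radius $1+O(\ep)$, it is the vanishing of
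\[
D^{\rm in}_w=S_w(\psi_{\rm in})-R_{\rm in}=\rho_{n_1}-1+O(\ep).
\]

The second says that a leaf touches $W^u(P)$. Fix a letter $n_u$ of radius $1+R_*+O(\ep)$. The mirror image of the leaf $n_u\bar n^\infty$ is analytically $O(\ep)$-close to the circle $r=\rho_{n_u}$. Near $\psi=\pi$ it is a graph
\[
R=V(\psi)=\cos\psi+\sqrt{\rho_{n_u}^2-\sin^2\psi}+O(\ep),
\]
with $V''(\pi)=R_*/(1+R_*)+O(\ep)>0$. For words whose first letter has radius $R_*+O(\ep)$, the difference $S_w-V$ has a nondegenerate maximum near $\pi$, with value
\[
D^{\rm tan}_w=\rho_{n_1}-\rho_{n_u}+1+O(\ep).
\]
If $w$ ends in $\bar n^\infty$, then $D^{\rm tan}_w=0$ is a quadratic homoclinic tangency.

Both errors are holomorphic on a fixed neighborhood of $\lambda_0$, so they may be differentiated. We have $\partial_h\rho_n=1/2\rho_n$ and $\alpha\partial_\alpha\rho_n=\rho_n-h/\rho_n$. With $p=R_*(1+R_*)$, the gradients at $\lambda=\lambda_0+O(\ep)$ are
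\begin{equation}\label{grad}
\begin{split}
\nabla_\lambda D^{\rm in}_w&=\bigl(\tfrac12,\;1-h_0\bigr)+O(\ep),\\
\nabla_\lambda D^{\rm tan}_w&=\Bigl(\frac1{2p},\;-1-\frac{h_0}{p}\Bigr)+O(\ep).
\end{split}
\end{equation}
Their determinant is $-\frac12(1+1/p)+O(\ep)$. The two families of curves in the parameter plane are therefore transverse.

Now fix $\alpha=\alpha_0$. For a finite word both functions also depend on $x\in J$. For either one, let $h_w(x)=h_0+O(\ep)$ be its zero. We claim that, for $x,x'\in J$,
\begin{equation}\label{cyl}
\begin{gathered}
h_w'(x)/h_w'(x')=\exp\bigl(O(|x-x'|)+o(1)\bigr),\\
h_{wn}(x)=h_w(\rho_n+O(\ep)),\\
h_{wn}'(x)=\ep\gamma(\rho_n,x)\,h_w'(\rho_n)\,(1+o(1)).
\end{gathered}
\end{equation}
The $O$-constants are independent of $R_*$, and $\rho_n$ may be evaluated anywhere in $h_w(J)$.

The middle line follows from~\eqref{append}. Indeed $S_w$ increases with $x$, so $D_{wn}$ lies between the values of $D_w$ at $\rho_n\pm O(\ep)$, and $D_w$ increases with $h$. For the other lines, use $h_w'=-\partial_xS_w/\partial_hD_w$, with the numerator evaluated at $\psi_{\rm in}$ or at the point of maximum. This point, and $h$ itself, move by $O((C\ep)^k)$ when $x$ varies or a letter is appended. By~\eqref{dist}, that changes $\partial_xS_w$ by a factor $1+O(k(C\ep)^k)=1+o(1)$. The claim now follows from \eqref{append}, \eqref{dist} and~\eqref{grad}.

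Each interval $h^{\rm in}_w(J)$ contains an exact resonance. At the last collision of the word, $r=\rho_{n_k}+O(\ep)$ stays in the interior of $J$, while $R=x$ sweeps over all of $J$. So $r=R$ for some $x$. That collision lies on the imaginary axis, and the solution is its own time reverse. It is an exact $(2k+1)$-bounce resonance. Hence every nested sequence of these intervals shrinks to a speed in $\Sigma_c$.

This proves (ii). Keep a fixed fraction of the good letters, spaced so that the intervals $\rho_n+O(\ep)$ in~\eqref{cyl} are at least $\ep$ apart. Each interval of generation $k-1$ then contains at least $1/C\ep$ intervals of generation $k$, separated by gaps of length at least $(\ep/C)^k$. The mass distribution principle \cite[Example~4.6]{Fal} gives
\[
d(c)\ge\frac{\log(1/C\ep)}{\log(C/\ep)}=1-O(1/|\log c|).
\]

To reach dimension one we need the two conditions to hold together, so that two Cantor sets of energies must intersect. The classical tool is Newhouse's gap lemma~\cite{PT}, but our sets are too thin for it. Instead we keep their scales apart by feedback, in the spirit of the recurrent sets of Moreira and Yoccoz~\cite{MY}.

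\medskip\noindent\textbf{Lemma 3.} \emph{The constant $R_*$ can be chosen so that the following holds for every large $\alpha_0$. There are parameters with $h=h_0+O(\ep)$ and $\alpha$ arbitrarily close to $\alpha_0$ at which $D^{\rm in}_w=D^{\rm tan}_{w'}=0$, for two words $w,w'$ ending in $\bar n^\infty$.}
\medskip

\emph{Proof.} By~\eqref{gamma},
\[
\gamma(x,x)=\frac{2(x^2-h)^{3/2}}{\sqrt{4x^2-1}}.
\]
This is strictly increasing on $J$, since $2x^2>\frac34-h$ there. Take $x_1=1-\kappa/4$ and $x_2=1+\kappa/4$, so that $\Gamma=\gamma(x_2,x_2)/\gamma(x_1,x_1)>1$. Let $J_i=[x_i-\delta,x_i+\delta]$, with $\delta$ small, and call $h_w(J_i)$ a \emph{cylinder of type $i$}.

The radii of good letters are $O(\ep)$-dense in $J_i$. So~\eqref{cyl} gives a constant $M$, depending on $\delta$ but not on $R_*$, with the following property. If $I=h_w(J_i)$, then every subinterval of $I$ of length at least $M\ep|I|$ contains a \emph{child} $I'=h_{wn}(J_j)$, for either choice of $j$, and
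\begin{equation}\label{child}
|I'|/|I|=\ep\,\gamma(x_i,x_j)\,e^{O(\delta)}.
\end{equation}
Fix $\delta$ so small that the last factor lies between $\Gamma^{-1/4}$ and $\Gamma^{1/4}$.

Suppose that $I^{\rm tan}\subset I^{\rm in}$ are cylinders for the two conditions, and put $Q=|I^{\rm in}|/|I^{\rm tan}|$. For a suitable constant $M'$, independent of $R_*$, the inequalities
\begin{equation}\label{band}
M'\le Q\le1/(M'\ep)
\end{equation}
permit two moves. The upper bound lets us replace $I^{\rm in}$ by a child inside $I^{\rm tan}$. The lower bound then lets us replace $I^{\rm tan}$ by a child inside the new $I^{\rm in}$. Call this pair of moves a round.

By~\eqref{child}, a round that keeps the types $(2,1)$ for $(I^{\rm in},I^{\rm tan})$ multiplies $Q$ by at least $\Gamma^{1/2}$. A round that keeps the types $(1,2)$ multiplies it by at most $\Gamma^{-1/2}$. Every round, including one that switches the types, changes $Q$ by a bounded factor.

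To start, take a one-letter cylinder $I^{\rm in}$ of type 2. Its length is comparable to $\ep$, with constants independent of $R_*$. By~\eqref{cross} and~\eqref{grad}, the one-letter cylinders $I^{\rm tan}$ of type 1 have lengths and successive displacements $O((R_*^2-h_0)^{3/2}\ep)$, again with a constant independent of $R_*$. Choose $R_*$ so close to $\sqrt{h_0}$ that one of them lies in $I^{\rm in}$ with $Q\ge M'$. This initial $Q$ stays bounded as $\ep\to0$.

Now keep the types $(2,1)$ until $Q>\ep^{-2/3}$. Then switch to $(1,2)$ until $Q<\ep^{-1/3}$, switch back, and repeat. For small $\ep$, \eqref{band} holds at every round. The nested cylinders shrink to an energy at which $D^{\rm in}$ and $D^{\rm tan}$ both vanish, for two infinite words and $\alpha=\alpha_0$.

Finally, replace all letters after the $k$th by $\bar n$ in both words. This changes the two functions and their gradients by $O((C\ep)^k)$. By the transversality in~\eqref{grad}, the new functions have a common zero, which tends to the old one as $k\to\infty$. \hfill$\square$
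\medskip

We use the following theorem of Gorodetski \cite[Theorem~4]{Gor}, which builds on work of Duarte~\cite{Du}. The construction is local; see~\cite{GK} for its local form and its application to partially defined return maps. A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set.

\medskip\noindent\emph{Let a smooth one-parameter family of area-preserving surface diffeomorphisms be defined near a saddle fixed point and one of its homoclinic orbits. Suppose that at one parameter value this orbit is a quadratic tangency that unfolds with nonzero speed. Then for every $\eta>0$ there are parameters arbitrarily near that value for which the continuation of the saddle belongs to a basic set $\Delta$ of Hausdorff dimension greater than $2-\eta$.}
\medskip

Restrict the return map to the curve $D^{\rm in}_w=0$ of Lemma~3, parametrized by $\alpha$. By~\eqref{grad}, the tangency unfolds along this curve with nonzero speed. So there is a point $\lambda_1$ on the curve, with $\alpha_1$ as close to $\alpha_0$ as we wish, at which $P$ belongs to such a set $\Delta$. At the same parameter, $z_{\rm in}\in W^s(P)$.

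It remains to carry the dimension from phase space to the velocity axis, much as Shishikura did for the Mandelbrot set~\cite{Shi}. We need three standard facts about basic sets on surfaces~\cite{PT,PV}. First, the dimension of $\Delta$ is the sum of the dimensions of its stable and unstable slices, and these are the same near every point. Hence $\Xi=\Delta\cap W^u_{\rm loc}(P)$ has dimension greater than $1-\eta$ in every neighborhood of $P$. Second, the local stable manifolds form a Lipschitz lamination. Each of them is $C^1$ in the parameter, with a derivative that is continuous across the lamination. Third, the conjugacy that continues $\Xi$ to a nearby parameter and its inverse are H\"older, with exponents tending to one as $\lambda\to\lambda_1$.

Pull the lamination back along the finite orbit segment that takes $z_{\rm in}$ to $W^s_{\rm loc}(P)$. Near $z_{\rm in}$ we obtain graphs $R=S^\xi(\psi;\lambda)$, indexed by the points $\xi\in\Xi$ near $P$, with $S^P=S_w$. Put $D_\xi=S^\xi(\psi_{\rm in};\lambda)-R_{\rm in}$. By~\eqref{grad} and continuity, $\partial_hD_\xi$ is close to $\frac12$. For each $\alpha$ near $\alpha_1$, the equation $D_\xi=0$ therefore defines a continuous function $h(\xi)$. On a small enough neighborhood of $(P,\lambda_1)$,
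\begin{align*}
|h(\xi)-h(\xi')|&\ge|D_{\xi'}(h(\xi))|\\
&=|D_{\xi'}(h(\xi))-D_\xi(h(\xi))|\\
&\ge{\rm const}\,|\xi-\xi'|^{1+\eta}.
\end{align*}
The last step uses the Lipschitz and H\"older properties. So the values $h(\xi)$ form a set of dimension at least $(1-\eta)/(1+\eta)>1-2\eta$. At each of them the unexcited wave is asymptotic to the continuation of $\Delta$, and collides forever.

These energies are also limits of exact resonances. The points $\xi\in W^s(P)$ are dense in $\Xi$, so it suffices to consider them. For such a $\xi$, some later collision crosses the leaf $\bar n^\infty$ transversally as $h$ passes $h(\xi)$. The functions $S_{\bar n^k}(\cdot,x)$ converge to this leaf in $C^1$, including their dependence on $h$, uniformly for $x\in J$. So the same collision lies on their graphs at energies that are continuous in $x$ and tend to $h(\xi)$ as $k\to\infty$. As before, some $x$ gives $r=R$ at the last collision, and hence an exact resonance.

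Thus $d>1-2\eta$ on an interval of $\alpha$ arbitrarily close to any given large $\alpha_0$. In other words, $\{c:d(c)>1-2\eta\}$ contains an open dense subset of $(0,c_0)$, where $c_0$ does not depend on $\eta$. Taking $\eta=1/j$ and applying Baire's theorem proves (i).

For (iii), fix any large $\alpha$, and choose a word $w'=n\bar n^\infty$ and an energy near $h_0$ with $D^{\rm tan}_{w'}=0$. By~\eqref{grad}, this tangency unfolds with nonzero speed in $h$. Gorodetski's theorem and continuation give an interval of energies on which $P$ lies in a basic set whose unstable slices have dimension greater than $1-2\eta$.

A leaf of $W^s(P)$ whose first letter has radius $1+O(\ep)$ passes within $O(\ep)$ of $z=\frac12$. By Lemma~1(b), all points there arrive from infinity. The stable lamination near this leaf supplies a set of captured collisions of dimension at least $2-2\eta$ at each of these energies. The flow adds one dimension. The interval of energies adds another, by the slicing inequality \cite[Chapter~7]{Fal}. Letting $\eta\to0$ proves (iii), and completes the proof of the theorem.

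In summary, the exact $n$-bounce resonances of both models accumulate on a set of input speeds of Hausdorff dimension one, for generic weak coupling. This is the value predicted in~\cite{LFO}. Slicing shows in the same way that the set $\{(c,v):v\in\Sigma_c\}$ has dimension two over every interval of weak couplings.

These results concern the ODEs and not the underlying wave equations. The threshold $c_0$ depends on $\omega$, so they do not cover the joint limit $c\to0$, $\omega\to\infty$ that is also considered in~\cite{GH,GGS}. A dense $G_\delta$ set need not have full measure, and we leave open whether $d(c)=1$ for every small $c$.

\end{document}
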